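\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\wild}{\_}
\newcommand{\ms}{\mathsf}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\DP}{\mathit{DP}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\leaf}{\ms{leaf}}
\newcommand{\node}{\ms{node}}
\newcommand{\Leaf}{\ms{Leaf}}
\newcommand{\Node}{\ms{Node}}

\begin{document}

\title{An Exact Termination Criterion for Refinement-Typed Dependency Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Roux used refinement types to extract first-order dependency pairs from higher-order rewrite systems on binary trees. He proved strong normalization when a selected argument decreases, in the embedding order, along every cycle. We prove that it is enough for the pairs to have no infinite chain in the presence of nondeterministic choice. For his type system this condition is exact: any infinite chain is realized by a non-terminating, finitely branching system with the same recursive pairs. The termination theorem also covers matching on defined symbols, rewrite rules at the type level and, as Roux conjectured, positive inductive types. First-order data call for binary choice, whereas higher-order constructors call for countable choice.
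\end{abstract}

\section{Introduction}

A type can record what a term may reduce to. Sized types \cite{HPS,Bla18} record a bound on the size of the result, and refinement types can record its shape. Such information passes through abstractions and functional arguments, which makes it useful in proofs of termination.

For first-order rewriting, the standard tool is the theorem of Arts and Giesl \cite{AG}: a system terminates when its \emph{dependency pairs}, which describe its function calls, form no infinite chain. The theorem does not say how chains are to be excluded, so it can be combined with many techniques. Bound variables complicate the higher-order case. In the rule
\[ \ms{right}\ (\Node\ x\ y)\to \ms{rotr}\ x\ y\ (\lambda u.\,\ms{right}\ u), \]
the argument of the recursive call depends on what $\ms{rotr}$ passes to its continuation. Static dependency pairs \cite{FK19} replace $u$ by an arbitrary term, and so produce an infinite chain.

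Roux \cite{Roux} proposed to read the pairs off refinement types. His main theorem concerns constructor matching on binary trees. In each strongly connected component of an approximated dependency graph, it selects one argument per symbol. This argument must decrease in the embedding order, weakly on every pair and strictly somewhere on every cycle. He left open a general framework in which first-order techniques apply to the type-level system. He also suggested size-change termination and matching on defined symbols as extensions, and conjectured that the approach extends to positive inductive types such as Brouwer ordinals.

In this article we settle these four points and determine the limit of the method. Theorem~\ref{thm:main} replaces the decrease condition by the absence of infinite chains in \emph{any} monotone algebra with joins. For left-linear systems on first-order data, this is an ordinary first-order dependency pair problem with the added rules $x\sqcup y\to x$ and $x\sqcup y\to y$. Confluence is not assumed. Theorem~\ref{thm:exact} is the converse, which shows that the hypothesis on the pairs cannot be weakened. We then derive a size-change criterion that contains Roux's theorem, and give an example that escapes embedding, static dependency pairs and monotone measures of ordinal sizes. We end with a comparison with other work. The proofs are in the appendices.

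\section{Syntax and Typing Rules}

We fix countable sets of \emph{sorts} $B,C,\dots$, of \emph{pattern symbols} $h\in\cH$ with arities, and of \emph{function symbols} $f\in\Sigma$. Each sort has a \emph{level} in $\mathbb N$. Patterns, types and terms are given by
\begin{align*}
p,q&::=\alpha\mid h(p_1,\dots,p_n)\mid\bot\mid\wild\\
T,U&::=B(p)\mid T\to U\mid\forall\alpha.T\\
t,u&::=x\mid f\mid t\,u\mid\lambda x.t .
\end{align*}
Informally, $p$ bounds the constructors that a term of type $B(p)$ can produce. The \emph{wildcard} $\wild$ allows all of them and $\bot$ allows none. A pattern is \emph{proper} if it contains neither $\wild$ nor $\bot$.

We also fix a set $\cE$ of \emph{type-level rules} $p\to q$ between proper patterns. Let $\ll$ be the least preorder on patterns that is compatible with the symbols of $\cH$ and satisfies
\[ \bot\ll p\ll\wild,\qquad q\phi\ll p\phi\quad\text{for $p\to q\in\cE$ and every substitution $\phi$}. \]
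Subtyping is generated by three clauses: $B(p)\le B(q)$ if $p\ll q$; $T\to U\le T'\to U'$ if $T'\le T$ and $U\le U'$; and $\forall\alpha.T\le\forall\alpha.U$ if $T\le U$.

An occurrence of an atom $B(p)$ in a type is \emph{positive} if the path to it enters the domain of an arrow an even number of times, and \emph{negative} otherwise. An \emph{argument type in $\alpha$} is a quantifier-free type in which every atom is either a positive $C(\alpha)$ or of the form $C(\wild)$. Examples are $B(\alpha)$, $C(\wild)\to B(\alpha)$ and $(B(\alpha)\to C(\wild))\to C(\wild)$.

Each $f\in\Sigma$ comes with numbers $k,m$ and a closed type
\[ \forall\vec\alpha\vec\beta.\ A_1\to\dots\to A_k\to T_f,\qquad T_f=V_1\to\dots\to V_m\to U_f . \]
Here $\vec\alpha=\alpha_1,\dots,\alpha_k$, each $A_i$ is an argument type in $\alpha_i$, and the $\alpha_i$ occur only positively in $T_f$. The \emph{arity} of $f$ is $k+m$, and its first $k$ arguments are called \emph{recursive}.

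Some symbols are declared to be \emph{constructors}. A constructor $c$ of sort $B$ has arity $k$ and type
\[ \forall\vec\alpha.\ A_1\to\dots\to A_k\to B(p_c), \]
with $p_c$ proper. For each atom $C(\alpha_i)$ of $A_i$, the level of $C$ must be at most that of $B$. For each atom $C(\wild)$ it must be strictly smaller. This admits mutually inductive and non-strictly positive types. \emph{A constructor may have rewrite rules}: the declaration only permits matching on it.

The typing rules are in Figure~\ref{fig:typing}. A use of the rule \textbf{symb} is said to make the \emph{call} $f^\sharp(\vec q)$.

\begin{figure}
\begin{gather*}
\frac{x:T\in\Gamma}{\Gamma\vdash x:T}\ \textbf{ax}\qquad
\frac{}{\Gamma\vdash f:(\vec A\to T_f)\{\vec\alpha\mapsto\vec q,\ \vec\beta\mapsto\vec q'\}}\ \textbf{symb}\\[2mm]
\frac{\Gamma,x:T\vdash t:U}{\Gamma\vdash\lambda x.t:T\to U}\ \textbf{t-lam}\qquad
\frac{\Gamma\vdash t:T\to U\quad\Gamma\vdash u:T}{\Gamma\vdash t\,u:U}\ \textbf{t-app}\\[2mm]
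\frac{\Gamma\vdash t:T\quad\alpha\text{ not free in }\Gamma}{\Gamma\vdash t:\forall\alpha.T}\ \textbf{p-lam}\qquad
\frac{\Gamma\vdash t:\forall\alpha.T}{\Gamma\vdash t:T\{\alpha\mapsto p\}}\ \textbf{p-app}\\[2mm]
\frac{\Gamma\vdash t:T\quad T\le U}{\Gamma\vdash t:U}\ \textbf{sub}
\end{gather*}
\caption{Typing rules}\label{fig:typing}
\end{figure}

Left-hand sides are typed minimally. Give each term variable $x$ its own pattern variable $\alpha_x$, not used in the types of symbols. The relation ``$l$ has \emph{index} $p$ at $A$ in $\Gamma$'', for an argument type $A$ in $\alpha$, is defined by two clauses:
\begin{itemize}
\item $x$ has index $\alpha_x$ at $A$ if $\Gamma(x)=A\{\alpha\mapsto\alpha_x\}$;
\item $c\,l_1\dots l_k$ has index $p_c\{\vec\alpha\mapsto\vec p\}$ at $B(\alpha)$ if $c$ is a constructor of sort $B$ and each $l_i$ has index $p_i$ at the $i$-th argument type of $c$.
\end{itemize}

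\begin{definition}\label{def:dp}
A \emph{well-typed rule} has the form $f\,l_1\dots l_k\,y_1\dots y_m\to r$, where the $y_j$ are distinct variables not occurring in $\vec l$. It comes with a context $\Gamma$ on the variables of $\vec l$, in which each $l_i$ has an index $p_i$ at $A_i$, and with a derivation of
\[ \Gamma,\ y_1:V_1\phi,\dots,y_m:V_m\phi\ \vdash\ r:U_f\phi,\qquad\phi=\{\vec\alpha\mapsto\vec p\}. \]
The variables generalized by \textbf{p-lam} are chosen distinct from the $\alpha_x$.

Each call $g^\sharp(\vec q)$ of this derivation gives a \emph{typed dependency pair}
\[ f^\sharp(\vec p)\to g^\sharp(\vec q^{\,-}), \]
where $\vec q^{\,-}$ is $\vec q$ with each wildcard replaced by a different fresh variable. For a set $\cR$ of well-typed rules, $\DP(\cR)$ is the set of all their pairs.
\end{definition}

In general, a \emph{pair} is any $f^\sharp(\vec p)\to g^\sharp(\vec q)$ with $\vec p$ proper and $\vec q$ wildcard-free. It is \emph{left-linear} if no variable occurs twice in $\vec p$. Its \emph{extra variables} are those of $\vec q$ that are not in $\vec p$. Pairs leading to a symbol without rules are dead ends and can be ignored.

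The calculus of \cite{Roux} is the case of one sort, with constructors $\Leaf:B(\leaf)$ and $\Node:\forall\alpha\beta.B(\alpha)\to B(\beta)\to B(\node(\alpha,\beta))$ that have no rules, with $\cE=\emptyset$, and with $m=0$ throughout. We read its positivity condition as ``only positively'', and its pairs as recording the recursive arguments. Its annotated terms correspond to our derivations, and its erased terms to our terms. Subtyping steps between pattern applications can be postponed, because $\le$ is stable under substitution.

\section{Operational Semantics and the Main Theorem}

Reduction $\to$ is the closure under contexts of $\beta$-reduction and of the instances of the rules of $\cR$. We write $\SN$ for the set of strongly normalizing terms, and say that $\cR$ \emph{terminates} if $\Gamma\vdash t:T$ always implies $t\in\SN$. We work in either of two settings.
\begin{itemize}
\item In the \emph{finitary} setting, every argument type has the form $B(\alpha)$, and every term has finitely many one-step reducts. Rules need not be left-linear, and the types $T_f$ may have any order. \emph{Small} means finite.
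\item In the \emph{countable} setting, rules are left-linear, while argument types and branching are unrestricted. \emph{Small} means at most countable.
\end{itemize}
The systems of \cite{Roux} are all finitary.

\begin{definition}
A \emph{model} is a preordered set $(D,\le)$ with a monotone operation for each $h\in\cH$, such that
\begin{itemize}
\item every small subset has a least upper bound, or \emph{join};
\item $q\theta\le p\theta$ for every $p\to q\in\cE$ and every valuation $\theta$ of the variables in $D$.
\end{itemize}
The pattern $\bot$ denotes the empty join. A \emph{chain in $D$} of a set $\cP$ of pairs is a sequence of pairs $f_n^\sharp(\vec p_n)\to f_{n+1}^\sharp(\vec q_n)$ of $\cP$, with valuations $\theta_n$, such that $\vec p_{n+1}\theta_{n+1}\le\vec q_n\theta_n$ componentwise.
\end{definition}

The order of a model need not be total or well-founded. There is a canonical model, built from syntax.

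\begin{definition}
The set $\cI$ of \emph{choice terms} is generated inductively by $\cH$ and the \emph{choice symbols}. These are the constant $\bot$, a binary symbol $\sqcup$ and, in the countable setting only, an $\omega$-ary symbol $\bigsqcup$. The relation $\Rightarrow$ applies a rule of $\cE$, or replaces a choice by one of its arguments, at any position not strictly below a $\bigsqcup$.

The relation $s\sqsubseteq s'$, read ``$s'$ simulates $s$'', is defined by recursion on $s$:
\begin{itemize}
\item if $s$ is a choice, then $s\sqsubseteq s'$ when $s_i\sqsubseteq s'$ for every argument $s_i$ of $s$;
\item $h(\vec s)\sqsubseteq s'$ when $s'\Rightarrow^*h(\vec s')$ for some $\vec s'$ with $\vec s\sqsubseteq\vec s'$.
\end{itemize}
A \emph{rewrite chain} is defined like a chain, with valuations in $\cI$ and the condition $\vec q_n\theta_n\Rightarrow^*\vec p_{n+1}\theta_{n+1}$.
\end{definition}

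We call $\cE$ a \emph{left-linear rewrite system} if each of its left-hand sides is linear, is not a variable, and contains the variables of the right-hand side.

\begin{theorem}\label{thm:main}
The following hold in both settings.
\begin{enumerate}
\item Let $\cR$ be a set of well-typed rules. If there is a model in which $\DP(\cR)$ has no infinite chain, then $\cR$ terminates.
\item Let $\cE$ be a left-linear rewrite system and $\cP$ a set of pairs. Then $(\cI,\sqsubseteq)$ is a model. There is a model in which $\cP$ has no infinite chain if and only if $\cP$ has none in $\cI$. For left-linear $\cP$, this holds if and only if $\cP$ has no infinite rewrite chain.
\end{enumerate}
\end{theorem}

In the finitary setting, rewrite chains are the ordinary chains of \cite{AG} over $\cE\cup\{x\sqcup y\to x,\ x\sqcup y\to y\}$, except that pairs may have extra variables. So when $\cE$ and the pairs are left-linear, every first-order proof that these chains are finite proves termination of the higher-order system.

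For the converse, say that a well-typed system $\cR$ \emph{realizes} $\cP$ if $\DP(\cR)$ consists, up to renaming, of $\cP$ and of pairs that lie on no infinite chain of $\DP(\cR)$ in $\cI$.

\begin{theorem}\label{thm:exact}
Let $\cH$ contain $\leaf$ and $\node$, and let $\cE$ be a finite left-linear rewrite system for which $\Rightarrow$ terminates, for instance $\cE=\emptyset$. Let $\cP$ be a finite set of pairs, left-linear if the setting is countable. The following are equivalent:
\begin{enumerate}
\item $\cP$ has no infinite chain in $\cI$;
\item every system of the setting that realizes $\cP$ terminates.
\end{enumerate}
In the finitary setting, if $\cP$ is left-linear and has no extra variables, the second condition may be restricted to finite systems.
\end{theorem}

In the finitary setting with $\cH=\{\leaf,\node\}$ and $\cE=\emptyset$, the counterexamples we build use only the types and the rule format of \cite{Roux}.

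We next recover a syntactic criterion. Write $p\bowtie q$ if $p$ and $q$ unify once every variable occurrence is replaced by a fresh variable, with $\bot$ treated as a constant. The \emph{typed dependency graph} \cite{Roux} has the pairs as nodes. It has an edge from a pair with right-hand side $g^\sharp(\vec q)$ to one with left-hand side $g^\sharp(\vec p)$ when $\vec p\bowtie\vec q$. The \emph{embedding} $\rhd$, with reflexive closure $\unrhd$, is generated by two clauses: $h(\vec p)\rhd q$ if some $p_i\unrhd q$; and $h(\vec p)\rhd h(\vec q)$ if $\vec p\unrhd\vec q$ and some $p_i\rhd q_i$.

\begin{corollary}\label{cor:sct}
Let $\cE=\emptyset$. Suppose that for every infinite path $(f_n^\sharp(\vec p_n)\to f_{n+1}^\sharp(\vec q_n))_n$ in the graph of $\cR$, there are argument positions $i_n$, defined for all large $n$, such that $p_{n,i_n}\unrhd q_{n,i_{n+1}}$, with $\rhd$ infinitely often. Then $\cR$ terminates.
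\end{corollary}

This is the size-change condition of Lee, Jones and Ben-Amram \cite{LJB}, which is decidable for finite graphs. Roux's theorem is a special case. An infinite path in a finite graph eventually stays in one component, and his selected arguments give the $i_n$. If only finitely many steps were strict, the path would contain a cycle with no strict pair.

We give two applications, followed by two examples on the role of choice.

\begin{example}\label{ex:rot}
The following system rotates a tree at the root for as long as possible, in either direction.
\[\begin{array}{r@{~\to~}l}
\ms{rotr}\ (\Node\ x\ y)\ z\ K & K\ (\Node\ x\ (\Node\ y\ z))\\
\ms{rotr}\ \Leaf\ z\ K & \Node\ \Leaf\ z\\
\ms{rotl}\ x\ (\Node\ y\ z)\ K & K\ (\Node\ (\Node\ x\ y)\ z)\\
\ms{rotl}\ x\ \Leaf\ K & \Node\ x\ \Leaf\\
\ms{right}\ (\Node\ x\ y) & \ms{rotr}\ x\ y\ (\lambda u.\,\ms{right}\ u)\\
\ms{left}\ (\Node\ x\ y) & \ms{rotl}\ x\ y\ (\lambda u.\,\ms{left}\ u)
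\end{array}\]
Take $\ms{right},\ms{left}:\forall\alpha.B(\alpha)\to B(\wild)$ and
\[ \ms{rotr}:\forall\alpha\beta.\,B(\alpha)\to B(\beta)\to(B(\ms{rr}(\alpha,\beta))\to B(\wild))\to B(\wild), \]
and likewise for $\ms{rotl}$ with a pattern symbol $\ms{rl}$. The rules are well-typed when $\cE$ consists of
\begin{align*}
\ms{rr}(\node(\alpha,\beta),\gamma)&\to\node(\alpha,\node(\beta,\gamma)),\\
\ms{rl}(\alpha,\node(\beta,\gamma))&\to\node(\node(\alpha,\beta),\gamma).
\end{align*}
An infinite chain would have to repeat one of the two pairs
\[ \ms{right}^\sharp(\node(\alpha,\beta))\to\ms{right}^\sharp(\ms{rr}(\alpha,\beta)),\qquad
\ms{left}^\sharp(\node(\alpha,\beta))\to\ms{left}^\sharp(\ms{rl}(\alpha,\beta)). \]
Order $\mathbb N^2$ componentwise, and put $\leaf=(0,0)$ and
\[ \node(a,b)=(a_1+1,b_2+1),\quad\ms{rr}(a,b)=(a_1,b_2+2),\quad\ms{rl}(a,b)=(a_1+2,b_2). \]
Both rules of $\cE$ hold as equalities. The first pair strictly decreases the first coordinate, and the second pair strictly decreases the second. Hence the system terminates. This covers every simply typed term, as one sees by instantiating all pattern variables with $\wild$ and using subtyping.
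\end{example}

\begin{example}\label{ex:ord}
Let $N$ be a sort of level $0$ with constructors $\ms Z:N(\ms z)$ and $\ms S:\forall\alpha.N(\alpha)\to N(\ms s(\alpha))$. Let $O$ be a sort of level $1$ with constructors
\[\begin{array}{l@{\qquad}l}
\ms{Zero}:O(\ms{zero}), & \ms{Lim}:\forall\alpha.(N(\wild)\to O(\alpha))\to O(\ms{lim}(\alpha)),\\
\ms{Succ}:\forall\alpha.O(\alpha)\to O(\ms{succ}(\alpha)), & \ms{Add}:\forall\alpha\beta.O(\alpha)\to O(\beta)\to O(\ms{add}(\alpha,\beta)).
\end{array}\]
Consider addition of Brouwer ordinals, with associativity:
\[\begin{array}{l@{\qquad}l}
\ms{Add}\ x\ \ms{Zero}\to x, & \ms{Add}\ x\ (\ms{Lim}\ F)\to\ms{Lim}\ (\lambda n.\,\ms{Add}\ x\ (F\ n)),\\
\ms{Add}\ x\ (\ms{Succ}\ y)\to\ms{Succ}\ (\ms{Add}\ x\ y), & \ms{Add}\ x\ (\ms{Add}\ y\ z)\to\ms{Add}\ (\ms{Add}\ x\ y)\ z.
\end{array}\]
Let $\cE$ contain the four corresponding rules on patterns, such as $\ms{add}(\alpha,\ms{lim}(\beta))\to\ms{lim}(\ms{add}(\alpha,\beta))$. Let $\Omega$ be the set of countable ordinals, with
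\[ h(a_1,\dots,a_n)=a_1\oplus\dots\oplus a_n\oplus1 \]
for every $h$. Here $\oplus$ is the natural sum, which is associative, commutative and strictly monotone. Then $\Omega$ is a model in the countable setting. Each pair from $\ms{Add}^\sharp$ to itself strictly decreases the second argument, so the system terminates.
\end{example}

\begin{example}
Choice cannot be omitted, as Toyama's example \cite{Toy} shows. Take
\[ f\ \Leaf\ (\Node\ y\ z)\ x\to f\ x\ x\ x,\qquad\ms{or}\to\lambda xy.x,\qquad\ms{or}\to\lambda xy.y, \]
where $f$ returns $B(\wild)$ and $\ms{or}:\forall\beta.B(\beta)\to B(\beta)\to B(\beta)$ has arity $0$. The only pair, $f^\sharp(\leaf,\node(\beta,\gamma),\alpha)\to f^\sharp(\alpha,\alpha,\alpha)$, terminates as a first-order rule. Yet $f\,t\,t\,t\to^+f\,t\,t\,t$ for $t=\ms{or}\ \Leaf\ (\Node\ \Leaf\ \Leaf)$.
\end{example}

\begin{example}
With higher-order constructors, binary choice is not enough, even for finite orthogonal systems. Take the constructors of Example~\ref{ex:ord} other than $\ms{Add}$, with $\cE=\emptyset$, and the rules
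\[\begin{array}{r@{~\to~}l}
e\ \ms Z & \ms{Zero}\\
e\ (\ms S\ n) & \ms{Succ}\ (e\ n)\\
g\ (\ms{Succ}\ x)\ (\ms S\ y)\ w\ n & g\ x\ y\ w\ n\\
g\ \ms{Zero}\ \ms Z\ (\ms{Lim}\ F)\ n & g\ (F\ (\ms S\ n))\ (\ms S\ n)\ (\ms{Lim}\ F)\ (\ms S\ n),
\end{array}\]
where all arguments are recursive and both results have type $O(\wild)$. The well-typed terms $t_j=g\ \ms{Zero}\ \ms Z\ (\ms{Lim}\ e)\ (\ms S^j\,\ms Z)$ satisfy $t_j\to^+t_{j+1}$. Apart from $e^\sharp(\ms s(\alpha))\to e^\sharp(\alpha)$ and dead ends, the pairs are
\begin{align*}
g^\sharp(\ms{succ}(\alpha),\ms s(\beta),\gamma,\delta)&\to g^\sharp(\alpha,\beta,\gamma,\delta),\\
g^\sharp(\ms{zero},\ms z,\ms{lim}(\gamma),\delta)&\to g^\sharp(\gamma,\ms s(\delta),\ms{lim}(\gamma),\ms s(\delta)).
\end{align*}
They have no infinite rewrite chain over finite choice terms. Indeed, along such a chain the height of the third argument would stay below some $M$. The first pair lowers the height of the first argument, so the second would be used infinitely often. After its $j$-th use, the second argument starts with $j$ symbols $\ms s$, which forces $j$ consecutive uses of the first pair. This is impossible for $j>M$, since the first argument then has height below $M$.
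\end{example}

\section{Comparison, Future Work}

The type system, minimal typing and typed pairs are due to Roux \cite{Roux}. His proof, which draws on Berger \cite{Ber}, interprets pattern variables by sets of patterns and measures normal forms. We interpret them by ideals of an arbitrary model, and argue by induction on type-level chains without using normal forms. This is what frees the theorem from the embedding order.

Blanqui \cite{Bla18} gives a general size-based criterion for rewriting, with user-defined sizes interpreted in the ordinals. Blanqui and Roux \cite{BR} relate sized types to semantic labelling, and thereby treat some matching on defined symbols. Example~\ref{ex:rot} shows what is gained by leaving total orders. For
\[ u=\Node\ (\Node\ \Leaf\ \Leaf)\ \Leaf,\qquad v=\Node\ \Leaf\ (\Node\ \Leaf\ \Leaf), \]
the term $\ms{right}\ u$ calls $\ms{right}\ v$, while $\ms{left}\ v$ calls $\ms{left}\ u$. Whatever ordinal size is assigned to trees, measures that are monotone in this size cannot decrease strictly on both calls. Embedding fails as well, since $u$ and $v$ have equally many nodes. Size-change analysis has been combined with constructor information by Hyvernat \cite{Hyv} and with sized types by Lepigre and Raffalli \cite{LR}, in both cases for functional programs.

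The static framework of Fuhs and Kop \cite{FK19}, adapted to logical constraints in \cite{GHKV}, keeps its pairs at the term level. On Example~\ref{ex:rot} it yields $\ms{right}^\sharp\,(\Node\ x\ y)\to\ms{right}^\sharp\,U$ with $U$ fresh, and this pair can follow itself forever. Blanqui, Genestier and Hermant \cite{BGH} prove a term-level chain theorem for dependent types, assuming local confluence. Dynamic pairs \cite{KR} are complete for left-linear systems, but leave a higher-order problem to solve. The closest reduction to first-order termination is that of \cite{FK11}, which also adds choice rules. It applies to the first-order part of a system, whereas Theorem~\ref{thm:main} turns all calls into first-order pairs. On the other hand, we treat neither the matching under binders of \cite{FK19} nor the dependent types of \cite{BGH}.

Several of our tools are known. We use reducibility candidates \cite{GLT}, fixed-point interpretations of inductive types \cite{Men,BJO}, and induction on chains to prove computability of symbols \cite{Bla06,BGH}. Our models are quasi-models \cite{Zan} with joins, as in predictive labelling \cite{HM}. Encoding sets of reducts with a choice symbol goes back to Gramlich \cite{Gra}, and the simulation order is close to the semantics of constructor systems in \cite{LRS}. Indices built from arbitrary function symbols \cite{AD} and tuple-valued interpretations \cite{KV} have been used in complexity analysis.

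Theorem~\ref{thm:exact} is relative to the pairs. It does not say that every terminating system has a typing that passes the criterion. Its counterexamples may also have infinitely many rules when the pairs have extra or repeated variables, and we leave the exact condition for finite systems open in that case. Finally, the types and $\cE$ are supplied by the user, and their inference remains to be studied.

\appendix

\section{Proof of Theorem \ref{thm:main}, Part 1}

Fix a model $D$ in which $\DP(\cR)$ has no infinite chain. We interpret types as reducibility candidates, show that typing is correct provided the function symbols are, and then treat the symbols. Since $D$ need not have a greatest element to interpret $\wild$, patterns will denote ideals.

\begin{definition}
An \emph{ideal} is a downward closed subset of $D$ that is closed under small joins, including the empty join. Examples are $D$ and $\dn d=\{e\mid e\le d\}$. Let $\Theta$ map pattern variables to ideals. Define $p\Theta$ by $\alpha\Theta=\Theta(\alpha)$, $\bot\Theta=\dn\bot$, $\wild\Theta=D$ and
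\[ h(\vec p)\Theta=\{e\mid e\le h(\vec d)\text{ for some }\vec d\text{ with }d_i\in p_i\Theta\}. \]
We write $\theta\in\Theta$ if $\theta(\alpha)\in\Theta(\alpha)$ for all $\alpha$. We write $\dn\theta$ for $\alpha\mapsto\dn\theta(\alpha)$, and $\Theta\circ\phi$ for $\alpha\mapsto\phi(\alpha)\Theta$.
\end{definition}

Each $p\Theta$ is an ideal: given a small family $e_j\le h(\vec d_j)$, take the componentwise join of the $\vec d_j$. Induction on $p$ gives $(p\phi)\Theta=p(\Theta\circ\phi)$. For wildcard-free $p$, it also gives $p(\dn\theta)=\dn(p\theta)$, and $p\theta\in p\Theta$ whenever $\theta\in\Theta$.

\begin{lemma}\label{lem:pat}
\begin{enumerate}
\item If $q_1,\dots,q_n$ are wildcard-free and $e_i\in q_i\Theta$, there is $\theta\in\Theta$ with $e_i\le q_i\theta$ for all $i$.
\item If $p\ll q$, then $p\Theta\subseteq q\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pointwise join of finitely many valuations in $\Theta$ is in $\Theta$, and patterns are monotone. So it suffices to treat one pattern $q$ and one $e\in q\Theta$, by induction on $q$. If $q=\alpha$, send $\alpha$ to $e$ and all other variables to $\bot$. If $q=\bot$, any $\theta\in\Theta$ works. If $q=h(\vec q)$, then $e\le h(\vec d)$ with $d_i\in q_i\Theta$, and we join the valuations obtained for the $d_i$.

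(2) Let $p\to q\in\cE$ and $e\in q\Theta$. By (1), $e\le q\theta\le p\theta\in p\Theta$ for some $\theta\in\Theta$. Hence $q\Theta\subseteq p\Theta$ for all $\Theta$, and using $\Theta\circ\phi$ gives the instances of the rule. The other clauses defining $\ll$ are immediate. \qed
\end{proof}

\begin{definition}
Given sets of terms $X_B(d)$, for each sort $B$ and $d\in D$, put
\begin{align*}
\I{B(p)}_\Theta&=\textstyle\bigcup_{d\in p\Theta}X_B(d),\\
\I{T\to U}_\Theta&=\{t\mid t\,u\in\I U_\Theta\text{ for all }u\in\I T_\Theta\},\\
\I{\forall\alpha.T}_\Theta&=\textstyle\bigcap_{a\text{ ideal}}\I T_{\Theta[\alpha\mapsto a]}.
\end{align*}
For an argument type $A$ in $\alpha$, write $\I A_d$ for its interpretation under $\alpha\mapsto\dn d$. We define the $X_B(d)$, level by level, as the least family such that $t\in X_B(d)$ exactly when
\begin{itemize}
\item[$(*)$] $t\in\SN$ and, whenever $t\to^*c\,t_1\dots t_k$ with $c$ a constructor of sort $B$ and argument types $A_1,\dots,A_k$, there is $\vec e\in D^k$ with $p_c(\vec e)\le d$ and $t_i\in\I{A_i}_{e_i}$ for all $i$.
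\end{itemize}
\end{definition}

In $(*)$, sorts of the level of $B$ occur only positively in the $A_i$, and all other sorts in them have lower level. So $(*)$ defines a monotone operator at each level, and the least fixed point exists. By $(*)$, $X_B(d)$ increases with $d$. In particular $\I{B(\alpha)}_d=X_B(d)$.

A term is \emph{neutral} if it has the form $x\,\vec t$, or $(\lambda x.t)\,u\,\vec t$, or $f\,\vec t$ where $f$ is not a constructor and has at least as many arguments as its arity. If $t$ is neutral, then $t\,u$ is neutral and each step from $t\,u$ takes place inside $t$ or $u$.

\begin{lemma}\label{lem:girard}
Each $\I T_\Theta$ satisfies the Girard conditions: it is contained in $\SN$, it is closed under reduction, and it contains every neutral term whose one-step reducts all belong to it. In particular it contains the variables.
\end{lemma}
\begin{proof}
By induction on $T$.
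\begin{itemize}
\item $T=B(p)$. The first two conditions follow from $(*)$. Let $t$ be neutral, and let each one-step reduct $u$ lie in $X_B(d_u)$ with $d_u\in p\Theta$. In either setting these reducts form a small set, so the join $d$ of the $d_u$ is in $p\Theta$. All the reducts lie in $X_B(d)$. As $t$ is not headed by a constructor, it satisfies $(*)$ for $d$.
\item $T=U\to V$. If $t\in\I T_\Theta$, then $t\,x\in\I V_\Theta\subseteq\SN$, so $t\in\SN$. Closure under reduction is inherited from $V$. Let $t$ be neutral with its one-step reducts in $\I T_\Theta$, and let $u\in\I U_\Theta$. By induction on the reductions of $u$, all one-step reducts of the neutral term $t\,u$ are in $\I V_\Theta$. Hence so is $t\,u$.
\item $T=\forall\alpha.U$. The conditions are preserved by non-empty intersections. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item $\I T_\Theta$ depends only on the values of $\Theta$ at the free variables of $T$, and $\I{T\phi}_\Theta=\I T_{\Theta\circ\phi}$.
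\item If $T\le U$, then $\I T_\Theta\subseteq\I U_\Theta$.
\item Let $\Theta(\alpha)\subseteq\Theta'(\alpha)$ for all $\alpha$ free in $T$. If the variables at which they differ occur only positively in $T$, then $\I T_\Theta\subseteq\I T_{\Theta'}$. If they occur only negatively, the reverse inclusion holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item is an induction on $T$. At atoms we use, respectively, $(p\phi)\Theta=p(\Theta\circ\phi)$, Lemma~\ref{lem:pat}(2), and monotonicity of $p\Theta$ in $\Theta$. The arrow is antitone in its domain and monotone in its codomain. For quantifiers, rename the bound variable and intersect. \qed
\end{proof}

We can now prove correctness relative to the symbols.

\begin{lemma}\label{lem:rel}
Take a derivation of $\Gamma\vdash t:T$, a set $W$ of pattern variables that it does not generalize, and a valuation $\Theta_0$. Call $\Theta$ \emph{admissible} if it agrees with $\Theta_0$ on $W$. Suppose that $g\in\I{T'}_\Theta$ for every instance $g:T'$ of \textbf{symb} in the derivation and every admissible $\Theta$. Then $t\sigma\in\I T_\Theta$ whenever $\Theta$ is admissible and $x\sigma\in\I{\Gamma(x)}_\Theta$ for all $x$ in $\Gamma$.
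\end{lemma}
\begin{proof}
By induction on the derivation. The cases \textbf{ax}, \textbf{symb} and \textbf{t-app} are immediate, while \textbf{p-app} and \textbf{sub} follow from Lemma~\ref{lem:types}. For \textbf{p-lam}, each $\Theta[\alpha\mapsto a]$ is admissible and interprets $\Gamma$ as $\Theta$ does.

For \textbf{t-lam}, write $t\sigma=\lambda x.b$, with $x$ fresh, and $T=U\to V$. By the induction hypothesis, $b\{x\mapsto u\}\in\I V_\Theta$ for all $u\in\I U_\Theta$. Taking $u=x$ shows $b\in\SN$, and the property passes to the reducts of $b$. By induction on the reductions of $b$ and $u$, all one-step reducts of the neutral term $(\lambda x.b)\,u$ lie in $\I V_\Theta$. Lemma~\ref{lem:girard} concludes. \qed
\end{proof}

Chains are made of elements of $D$, so we must pass from ideals back to elements. This is where higher-order argument types need countable joins.

\begin{lemma}\label{lem:compact}
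If $A$ is an argument type in $\alpha$ and $t\in\I A_\Theta$, then $t\in\I A_d$ for some $d\in\Theta(\alpha)$.
\end{lemma}
\begin{proof}
In the finitary setting $A=B(\alpha)$, and this is the definition. In the countable setting, for each sort $C$ and each $u\in\I{C(\alpha)}_\Theta$, choose $d_{C,u}\in\Theta(\alpha)$ with $u\in X_C(d_{C,u})$. There are countably many sorts and terms, so the join $d$ of these elements lies in $\Theta(\alpha)$. Then $\I{C(\alpha)}_\Theta=X_C(d)$ for every $C$, whence $\I A_\Theta=\I A_d$. \qed
\end{proof}

The next two lemmas relate matching on terms to matching on indices. The first is needed only for repeated variables.

\begin{lemma}\label{lem:least}
In the finitary setting, if $t\in X_B(d)$ for some $d$, then there is a least such $d$, written $\|t\|_B$.
\end{lemma}
\begin{proof}
We use induction on the level of $B$, and then on the first stage of the fixed-point iteration at which $t$ enters some $X_B(d)$. By K\"onig's lemma, $t$ has finitely many reducts. Consider a reduct $c\,\vec t$ as in $(*)$, with $A_i=B_i(\alpha_i)$. Each $t_i$ belongs to some $X_{B_i}(e)$ at a lower level or an earlier stage, so $\|t_i\|_{B_i}$ exists. Let $d_0$ be the join, over these reducts, of the elements
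\[ p_c(\|t_1\|_{B_1},\dots,\|t_k\|_{B_k}). \]
Then $t\in X_B(d_0)$ by $(*)$. If $t\in X_B(d)$, then $(*)$ and monotonicity of $p_c$ put each of these elements below $d$. So $d_0\le d$. \qed
\end{proof}

\begin{lemma}\label{lem:match}
Take a rule as in Definition~\ref{def:dp}, and suppose that $l_i\sigma\in\I{A_i}_{d_i}$ for all $i$. Then there is $\theta$ with $\vec p\theta\le\vec d$ and $x\sigma\in\I{\Gamma(x)}_{\dn\theta}$ for all $x$ in $\Gamma$.
\end{lemma}
\begin{proof}
Suppose first that $\vec l$ is linear. Disjoint subterms then involve disjoint pattern variables, so their valuations can be combined. It suffices to treat one $l$ of index $p$ at $A$ with $l\sigma\in\I A_d$, by induction on $l$.
\begin{itemize}
\item If $l=x$, put $\theta(\alpha_x)=d$.
\item If $l=c\,\vec l'$, apply $(*)$ to the empty reduction from $l\sigma$. It gives $\vec e$ with $p_c(\vec e)\le d$ such that each $l'_j\sigma$ is in the interpretation of its argument type at $e_j$. By induction, the indices $\vec p'$ of $\vec l'$ satisfy $\vec p'\theta\le\vec e$ for a suitable $\theta$. Hence $p\theta\le p_c(\vec e)\le d$.
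\end{itemize}
If $\vec l$ is not linear, the setting is finitary. Give each variable occurrence its own name, and apply the linear case to obtain $\theta'$. For $x$ with $\Gamma(x)=B(\alpha_x)$, put $\theta(\alpha_x)=\|x\sigma\|_B$. Then $x\sigma\in X_B(\theta(\alpha_x))$, and $\theta(\alpha_x)$ is below the value that $\theta'$ gives to each occurrence of $x$. Monotonicity yields $\vec p\theta\le\vec d$. \qed
\end{proof}

It remains to treat the symbols.

\begin{definition}
For $\vec d\in D^k$, call $(f,\vec d)$ \emph{good} if $f\in\I{\vec A\to T_f}_\Theta$ for every $\Theta$ with $\Theta(\alpha_i)=\dn d_i$ for all $i$. Put $(f,\vec d)\succ(g,\vec e)$ if $\vec p\theta\le\vec d$ and $\vec e\le\vec q\theta$ for some pair $f^\sharp(\vec p)\to g^\sharp(\vec q)$ of $\DP(\cR)$ and some $\theta$.
\end{definition}

An infinite $\succ$-sequence would give an infinite chain in $D$, so $\succ$ is well-founded.

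\begin{lemma}\label{lem:lift}
If $(g,\vec e)$ is good for all $\vec e$ with $e_i\in\Theta(\alpha_i)$, then $g\in\I{\vec A\to T_g}_\Theta$.
\end{lemma}
\begin{proof}
Let $u_i\in\I{A_i}_\Theta$. Lemma~\ref{lem:compact} gives $e_i\in\Theta(\alpha_i)$ with $u_i\in\I{A_i}_{e_i}$. By goodness, $g\,\vec u\in\I{T_g}_{\Theta[\vec\alpha\mapsto\dn\vec e]}$. This set is contained in $\I{T_g}_\Theta$ by positivity and Lemma~\ref{lem:types}(3). \qed
\end{proof}

\begin{lemma}\label{lem:good}
Every $(f,\vec d)$ is good.
\end{lemma}
\begin{proof}
By induction on $\succ$. Let $\Theta(\alpha_i)=\dn d_i$, $t_i\in\I{A_i}_{d_i}$ and $v_j\in\I{V_j}_\Theta$. We prove $f\,\vec t\,\vec v\in\I{U_f}_\Theta$ by an inner induction on the reductions of the strongly normalizing tuple $(\vec t,\vec v)$.

It suffices to show that all one-step reducts lie in $\I{U_f}_\Theta$. If $f$ is not a constructor, this is because $f\,\vec t\,\vec v$ is neutral. If $f$ is a constructor of sort $B$, then $\I{U_f}_\Theta=X_B(p_f(\vec d))$. In that case the reducts give strong normalization and condition $(*)$ for non-empty reductions, and $\vec e=\vec d$ gives $(*)$ for the empty reduction.

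Steps inside $\vec t$ or $\vec v$ are covered by the inner induction. Any other reduct is $r\sigma$, for a rule with $\vec l\sigma=\vec t$ and $\vec y\sigma=\vec v$. Take $\theta$ from Lemma~\ref{lem:match}. Let $W$ be the set of the $\alpha_x$ for $x$ in $\Gamma$, and let $\Theta_0$ equal $\dn\theta$ on $W$ and $\Theta$ elsewhere. Then $\Theta_0\circ\phi$ agrees with $\Theta$ on $\vec\beta$, and
\[ (\Theta_0\circ\phi)(\alpha_i)=\dn(p_i\theta)\subseteq\Theta(\alpha_i). \]
The $\alpha_i$ occur only negatively in the $V_j$ and only positively in $U_f$. So Lemma~\ref{lem:types} gives
\[ \I{V_j}_\Theta\subseteq\I{V_j\phi}_{\Theta_0},\qquad\I{U_f\phi}_{\Theta_0}\subseteq\I{U_f}_\Theta . \]
Thus $\sigma$ satisfies the whole context of $r$ under $\Theta_0$. Lemma~\ref{lem:rel} now gives $r\sigma\in\I{U_f}_\Theta$, once we check its hypothesis on symbols.

Consider a call $g^\sharp(\vec q)$ in the derivation for $r$, and let $\Theta'$ agree with $\Theta_0$ on $W$. By Lemmas~\ref{lem:types}(1) and~\ref{lem:lift}, we need $(g,\vec e)$ to be good whenever $e_i\in q_i\Theta'$ for all $i$. Modify $\Theta'$ to send the fresh variables of $\vec q^{\,-}$ to $D$, so that $e_i\in q_i^-\Theta'$. Lemma~\ref{lem:pat}(1) gives $\theta'\in\Theta'$ with $\vec e\le\vec q^{\,-}\theta'$. On $W$, which contains the variables of $\vec p$, we have $\theta'\le\theta$. Therefore $\vec p\theta'\le\vec p\theta\le\vec d$. This shows $(f,\vec d)\succ(g,\vec e)$, and the outer induction hypothesis applies. \qed
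\end{proof}

By Lemmas~\ref{lem:types}(1), \ref{lem:lift} and~\ref{lem:good}, every instance of \textbf{symb} is correct under every $\Theta$. Given $\Gamma\vdash t:T$, apply Lemma~\ref{lem:rel} with $W=\emptyset$ and the identity substitution. We obtain $t\in\I T_\Theta\subseteq\SN$, which proves part~1.

\section{Proof of Theorem \ref{thm:main}, Part 2, and of Corollary \ref{cor:sct}}

Let $\cE$ be a left-linear rewrite system.

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item If $s\sqsubseteq s'$ and $s''\Rightarrow^*s'$, then $s\sqsubseteq s''$.
\item The relation $\sqsubseteq$ is reflexive, and the symbols of $\cH$ are monotone.
\item If $p$ is proper and linear and $p\theta\sqsubseteq s$, then $s\Rightarrow^*p\theta'$ for some $\theta'\sqsupseteq\theta$.
\item If $s\sqsubseteq s'$ and $s\Rightarrow^*w$, then $w\sqsubseteq s'$.
\item The relation $\sqsubseteq$ is transitive.
\end{enumerate}
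\end{lemma}
\begin{proof}
(1) By induction on $s$, composing reductions when $s=h(\vec s)$.

(2) Monotonicity is the definition with an empty reduction. Reflexivity follows by induction, using (1) for choices, since a choice rewrites to each of its arguments.

(3) By induction on $p$. If $p=\alpha$, change the value of $\theta$ at $\alpha$ to $s$. If $p=h(\vec p)$, then $s\Rightarrow^*h(\vec s)$ with $p_i\theta\sqsubseteq s_i$. By linearity, the valuations obtained for the $p_i$ can be combined.

(4) It suffices to treat one step, by induction on $s$. A step below the root follows from the induction hypothesis, and a projection at the root from the definition. Otherwise $s=p\theta$ and $w=q\theta$ for a rule $p\to q$ of $\cE$. By (3), $s'\Rightarrow^*p\theta'\Rightarrow q\theta'$ with $\theta\sqsubseteq\theta'$. Then $q\theta\sqsubseteq q\theta'$ by (2), and (1) concludes.

(5) Let $s\sqsubseteq s'\sqsubseteq s''$, and use induction on $s$. The case of a choice is immediate. If $s=h(\vec s)$, then $s'\Rightarrow^*h(\vec s')$ with $\vec s\sqsubseteq\vec s'$. By (4), $h(\vec s')\sqsubseteq s''$, so $s''\Rightarrow^*h(\vec s'')$ with $\vec s'\sqsubseteq\vec s''$. By induction, $\vec s\sqsubseteq\vec s''$. \qed
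\end{proof}

By (1) and (2), $s\Rightarrow^*s'$ implies $s'\sqsubseteq s$. So the rules of $\cE$ hold in $\cI$, and a choice is an upper bound of its arguments. It is the least one by definition of $\sqsubseteq$. Hence all small joins exist, and $\cI$ is a model.

Let $D$ be any model, and define $\mathrm{ev}:\cI\to D$ by evaluating choices as joins. A step $s\Rightarrow s'$ gives $\mathrm{ev}(s')\le\mathrm{ev}(s)$. By induction on $s$, it follows that $s\sqsubseteq s'$ implies $\mathrm{ev}(s)\le\mathrm{ev}(s')$. So an infinite chain in $\cI$ yields one in every model, which proves the first equivalence.

Every rewrite chain is a chain in $\cI$. Conversely, take an infinite chain in $\cI$ of left-linear pairs. We construct $\theta'_n\sqsupseteq\theta_n$, starting from $\theta'_0=\theta_0$. Given $\theta'_n$, we have
\[ \vec p_{n+1}\theta_{n+1}\sqsubseteq\vec q_n\theta_n\sqsubseteq\vec q_n\theta'_n . \]
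By (3) and linearity of the tuple $\vec p_{n+1}$, there is $\theta'_{n+1}\sqsupseteq\theta_{n+1}$ with $\vec q_n\theta'_n\Rightarrow^*\vec p_{n+1}\theta'_{n+1}$. The $\theta'_n$ form an infinite rewrite chain, and Theorem~\ref{thm:main} is proved.

\begin{proof}[of Corollary~\ref{cor:sct}]
Let $p$ be proper, $q$ wildcard-free and $p\theta\sqsubseteq q\theta'$. We show $p\bowtie q$ by induction on $p$. This is clear if either pattern is a variable. Otherwise $p=h(\vec p)$ and $q\theta'\Rightarrow^*h(\vec s)$ with $\vec p\theta\sqsubseteq\vec s$. Since $\cE=\emptyset$, we must have $q=h(\vec q)$ and $\vec q\theta'\Rightarrow^*\vec s$. Then $\vec p\theta\sqsubseteq\vec q\theta'$, and the induction hypothesis applies.

So an infinite chain in $\cI$ follows a path of the graph. Evaluate it in the model $\Omega$ of Example~\ref{ex:ord}, where $p\rhd q$ implies $p\theta>q\theta$. The ordinals $p_{n,i_n}\theta_n$ are eventually non-increasing, and they decrease strictly infinitely often. This is impossible, so Theorem~\ref{thm:main} applies. \qed
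\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

If $\cR$ realizes $\cP$, an infinite chain of $\DP(\cR)$ in $\cI$ uses only pairs of $\cP$. So the first condition implies the second, by Theorem~\ref{thm:main}. Conversely, fix an infinite chain of $\cP$ in $\cI$, with pairs $f_n^\sharp(\vec p_n)\to f_{n+1}^\sharp(\vec q_n)$ and valuations $\theta_n$. We build a non-terminating system that realizes $\cP$, first in the finitary setting.

\paragraph{Data.} Use one sort $B$, with a constructor
\[ \hat h:\forall\vec\alpha.\,B(\alpha_1)\to\dots\to B(\alpha_k)\to B(h(\vec\alpha)) \]
for each $h\in\cH$. Those for $\leaf$ and $\node$ are $\Leaf$ and $\Node$. Add two symbols of arity $0$, namely $\ms{bot}:B(\bot)$ and $\ms{or}:\forall\beta.B(\beta)\to B(\beta)\to B(\beta)$. Translate a choice term or wildcard-free pattern $s$ to a term $\hat s$, replacing $h$ by $\hat h$, $\bot$ by $\ms{bot}$, $\sqcup$ by $\ms{or}$, and $\alpha$ by a variable $x_\alpha:B(\alpha)$. Then $\hat q:B(q)$ for patterns, and $\hat s:B(\wild)$ for choice terms. Take the well-typed rules
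\[ \ms{or}\to\lambda xy.x,\qquad\ms{or}\to\lambda xy.y,\qquad\hat p\to\hat q\quad(p\to q\in\cE). \]
With them, $s\Rightarrow s'$ implies $\hat s\to^+\widehat{s'}$.

\paragraph{Simulation.} For each $s\in\cI$, add a symbol $\ms{cut}_s:\forall\alpha.B(\alpha)\to B(\alpha)$ with one recursive argument. Its rule depends on the form of $s$:
\[\begin{array}{r@{~\to~}l}
\ms{cut}_\bot\ x & \ms{bot}\\
\ms{cut}_{s\sqcup s'}\ x & \ms{or}\ (\ms{cut}_s\ x)\ (\ms{cut}_{s'}\ x)\\
\ms{cut}_{h(\vec s)}\ (\hat h\ x_1\dots x_k) & \hat h\ (\ms{cut}_{s_1}\ x_1)\dots(\ms{cut}_{s_k}\ x_k).
\end{array}\]
These rules are well-typed and follow the clauses defining $\sqsubseteq$. Induction on $s$ gives
\begin{equation}\label{eq:cut}
s\sqsubseteq s'\quad\text{implies}\quad\ms{cut}_s\ \widehat{s'}\to^*\hat s .
\end{equation}

\paragraph{Following the chain.} Define numerals by $\overline0=\Leaf$ and $\overline{n+1}=\Node\ \Leaf\ \overline n$. For each extra variable $\beta$ of a pair of $\cP$, and each argument position $j$, add
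\[ \ms{get}_\beta:\forall\gamma.B(\gamma)\to B(\wild),\qquad\ms{fit}_j:\forall\gamma\alpha.B(\gamma)\to B(\alpha)\to B(\alpha), \]
with all arguments recursive. For each $n$, they have the rules
\[ \ms{get}_\beta\ \overline n\to\widehat{\theta_n(\beta)},\qquad\ms{fit}_j\ \overline n\ x\to\ms{cut}_{p_{n+1,j}\theta_{n+1}}\ x, \]
the second being present when $\vec p_{n+1}$ has a $j$-th component.

For each $k$-ary $f^\sharp$ occurring in $\cP$, add a symbol with $k$ recursive arguments, arity $k$, and type
\[ f:\forall\vec\alpha.\,B(\alpha_1)\to\dots\to B(\alpha_k)\to B(\wild)\to B(\wild). \]
For each pair $f^\sharp(\vec p)\to g^\sharp(q_1,\dots,q_l)$ of $\cP$, with extra variables $\beta_1,\dots,\beta_b$, add the rule
\[ f\ \hat p_1\dots\hat p_k\to\lambda z.\ M\ (\ms{get}_{\beta_1}\ z)\dots(\ms{get}_{\beta_b}\ z), \]
where
\[ M=\lambda x_{\beta_1}\dots x_{\beta_b}.\ g\ (\ms{fit}_1\ z\ \hat q_1)\dots(\ms{fit}_l\ z\ \hat q_l)\ (\Node\ \Leaf\ z). \]
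To type it, take $z:B(\wild)$, so that $\ms{fit}_j\ z\ \hat q_j:B(q_j)$. Using the call $g^\sharp(\vec q)$, derive $M:\forall\vec\beta.B(\beta_1)\to\dots\to B(\beta_b)\to B(\wild)$. Then instantiate $\vec\beta$ with wildcards. The pair arising from $g$ is exactly the given one.

The resulting system $\cR$ is finitary, since a term matches finitely many left-hand sides. By the rules for $\ms{get}$ and $\ms{fit}$, and by (\ref{eq:cut}), we have
\[ f_n\ \widehat{\vec p_n\theta_n}\ \overline n\ \to^+\ f_{n+1}\ \widehat{\vec p_{n+1}\theta_{n+1}}\ \overline{n+1} \]
for all $n$. These terms have type $B(\wild)$, so $\cR$ does not terminate.

\paragraph{The additional pairs.} Every pair of $\cR$ outside $\cP$ leads to an auxiliary symbol, and no auxiliary symbol calls a symbol of $\cP$. The symbols $\ms{fit}_j$ call only symbols $\ms{cut}_s$. The symbols $\ms{get}_\beta$ call only $\ms{or}$, $\ms{bot}$ and constructors. So does $\ms{cut}_s$, apart from calls to $\ms{cut}_{s'}$ for proper subterms $s'$ of $s$. The symbols $\ms{or}$ and $\ms{bot}$ call nothing.

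An infinite chain through an additional pair would therefore eventually use only pairs $\hat h^\sharp(\vec p)\to\widehat{h'}{}^\sharp(\vec q)$, where $h'(\vec q)$ is a subterm of the right-hand side of a rule of $\cE$ with left-hand side $h(\vec p)$. These pairs are left-linear, so they would have an infinite rewrite chain. Applying the corresponding rules of $\cE$ in nested contexts gives an infinite $\Rightarrow$-reduction, contrary to the hypothesis. Thus $\cR$ realizes $\cP$.

\paragraph{Left-linear pairs.} If $\cP$ is left-linear, Theorem~\ref{thm:main} lets us start from a rewrite chain. The arguments then reach the next left-hand side by ordinary reduction. We may omit $\ms{fit}$ and $\ms{cut}$, and write $\hat q_j$ in place of $\ms{fit}_j\ z\ \hat q_j$. If $\cP$ also has no extra variables, there is no symbol $\ms{get}$, and $\cR$ is finite.

In the countable setting we use this left-linear construction, with one addition. Translate each $s=\bigsqcup_i s_i$ to a constant $\ms{pick}_s:B(\wild)$, with the rules $\ms{pick}_s\to\hat s_i$ for all $i$. Only countably many such $s$ occur as subterms in the chain, and $\Rightarrow$ creates no new ones. As $\Rightarrow$ does not act below $\bigsqcup$, its steps are still simulated. The constant $\ms{pick}_s$ calls only $\ms{or}$, $\ms{bot}$, constructors, and $\ms{pick}_{s'}$ for proper subterms $s'$ of $s$. Choice terms are well-founded, so the argument about additional pairs still applies. \qed

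\end{document}
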